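# Probability Distribution of the Linking Number of Two Long Closed Polymers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously the probability of each value $m$ of the linking number of two closed Gaussian polymers when the number $N$ of bonds is large. For rings through two fixed points we prove a local limit law, uniform in $m$. In particular, the probability of $m=0$ is asymptotic to a constant times $N^{-1/4}$. For freely moving rings the distribution splits, with vanishing error in total variation, into a discrete part independent of $N$ and a broad part of width $N^{1/4}$. This yields the asymptotics of the topological second virial coefficient, and of the number of rings linked $m$ times to a given ring in solution.

**1.** Two ring polymers $P_1$ and $P_2$ that are closed at random in each other's presence acquire a random linking number $m$. Ferrari, Kleinert and Lazzizzera [1] asked for its distribution as a function of the chain lengths, and calculated the second moment $\langle m^2\rangle$. In this note we find the distribution itself for long ideal chains, down to the probabilities of individual integers. The results are Eqs. (22) and (24).

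The second moment has also been studied in Refs. [2,3]. Iwata and Kimura [4] and Otto [5] passed from moments to probabilities by approximations, notably a Gaussian factorization of the higher moments. Linking probabilities and virial coefficients are otherwise known mainly from simulations [6]. Weak limit laws have been proved for random petal and grid diagrams [7], which are not polymer models. We know of no published proof of the asymptotics of individual probabilities for Gaussian rings.

Neither moment asymptotics nor a weak limit law can determine these probabilities. Both probe the Fourier transform of the distribution only at frequencies $\lambda$ of order $N^{-1/4}$. We treat that range in Secs. 3–5. The main step, in Secs. 6–8, is a bound valid for all $|\lambda|\le\pi$.

**2.** Let the rings have $N_1=N$ and $N_2=\tau N$ bonds. The ratio $\tau$ is a fixed positive rational, and $N\to\infty$ through values making $N_1,N_2$ even. Let $B,B'$ be independent standard Brownian bridges in $\mathbb R^3$ from $0$ to $0$, of durations $1$ and $\tau$. Put
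$$X_s=\sqrt N\,B_{s/N},\qquad Y_t=x+\sqrt N\,B'_{t/N}.\tag{1}$$
The polygons with vertices $X_0,\dots,X_{N_1}$ and $Y_0,\dots,Y_{N_2}$ are Gaussian rings through $0$ and $x$. Their bonds are $\xi_i=X_i-X_{i-1}$ and $\eta_j=Y_j-Y_{j-1}$. As in Ref. [1], there is no excluded volume.

For $x\ne0$ the polygons are almost surely disjoint. We denote their linking number by $\mathrm{Lk}$ and seek
$$G_m(x)=P(\mathrm{Lk}=m).\tag{2}$$
For rings moving freely in a large volume $V$, the probability of $m\neq0$ is $V^{-1}\int G_m(x)\,d^3x$.

We write $p_t$ for the centered Gaussian density of variance $t$ per component, and $C$ for constants independent of $N$. The symbols $P_0,E_0$ refer to open chains, for which $B,B'$ are Brownian motions. A bridge of duration $T$, restricted to $[0,u]$ with $u<T$, has density
$$p_{T-u}(B_u)/p_T(0)\le (1-u/T)^{-3/2}\tag{3}$$
with respect to Brownian motion.

The answer involves two quantities. The first is the intersection local time
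$$\ell_{u,v}(y)=\int_0^u\!ds\int_0^v\!dt\;\delta(B_s-B'_t-y),\qquad \ell(y)=\ell_{1,\tau}(y).\tag{4}$$
Under $P_0$ this occupation density has a version jointly continuous in $(u,v,y)$, and $\sup_yE_0\ell_{u,v}(y)^2<\infty$ [8]. Continuity carries over to bridges by applying (3) and time reversal to their halves.

The second is defined on the event $\mathcal D_y$ that the continuous loops $B$ and $y+B'$ are disjoint. They then have a linking number $\Lambda(y)$, the degree of the Gauss map, which is unchanged by uniformly small deformations. Set
$$q_m(y)=P\big(\mathcal D_y,\ \Lambda(y)=m\big).\tag{5}$$
For $y\ne0$ every $q_m(y)$ is positive. Indeed, some pair of disjoint smooth loops through $0$ and $y$ has linking number $m$, and each uniform neighborhood of this pair has positive probability.

**3.** The Gauss integral is a sum over pairs of bonds, $\mathrm{Lk}=\sum_{i,j}g_{ij}$, where $g_{ij}=g(X_{i-1}-Y_{j-1},\xi_i,\eta_j)$ and
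$$g(z,\xi,\eta)=\frac1{4\pi}\int_0^1\!\!\int_0^1\frac{z\cdot(\xi\times\eta)}{|z+s\xi-t\eta|^3}\,ds\,dt .$$
Since $4\pi|g|$ is the solid angle of a parallelogram, $|g|\le1/2$. Estimating the integrand directly when $|z|>2(|\xi|+|\eta|)$, we also get
$$|g|\le C(1+|\xi|)^2(1+|\eta|)^2(1+|z|)^{-2}.\tag{6}$$

Reflect in a plane containing the second bond and the starting point of the first. This changes the sign of $g$ and preserves the standard Gaussian law of $\xi$. Hence $g$ has mean zero in $\xi$, and likewise in $\eta$. Under $P_0$ the $g_{ij}$ are therefore martingale differences in $i$ given $Y$, and in $j$ given $X$. In particular they are orthogonal.

Define $\sigma^2=\int d^3z\,E\,g(z,\xi,\eta)^2$ for independent standard Gaussian $\xi,\eta$. The Fourier transform of $g$ in $z$ has modulus
$$\frac{|k\cdot(\xi\times\eta)|}{k^2}\,\Big|\int_0^1e^{\mathrm isk\cdot\xi}ds\int_0^1e^{-\mathrm itk\cdot\eta}dt\Big| .$$
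The components along and across $k$ are independent, so Parseval's formula gives
$$\sigma^2=\frac1{\pi^2}\int_0^\infty J(k)^2dk,\qquad J(k)=2\int_0^1(1-r)e^{-k^2r^2/2}dr .$$
Integrating over $k$ first, we find
$$\sigma^2=\frac{2\sqrt2}{\pi^{3/2}}\int_0^1\!\!\int_0^1\frac{(1-r)(1-r')}{\sqrt{r^2+r'^2}}\,dr\,dr'
=\frac{2\sqrt2}{\pi^{3/2}}\Big[\ln(1+\sqrt2)-\frac{\sqrt2-1}3\Big]\approx0.378.\tag{7}$$

The same calculation for whole rings, in the manner of Ref. [3], gives the second moment. In a ring of $n$ bonds each transverse bond component has covariance $\delta_{ij}-1/n$. Let $\phi_i$ be the average of $e^{\mathrm ikz_3}$ over the points $z$ of bond $i$, and put $J_n=E|\phi_1|^2-E|n^{-1}\sum_i\phi_i|^2$. Then $0\le J_n(k)\le J(k/2)$, and $J_n(k)\to J(k)$ for $k>0$. By dominated convergence,
$$\int d^3x\,E\,\mathrm{Lk}^2=\frac{N_1N_2}{\pi^2}\int_0^\infty J_{N_1}J_{N_2}\,dk\sim\sigma^2N_1N_2 .\tag{8}$$

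**4.** We next prove a law of large numbers for contacts between open chains. In this section and the next, $x\ne0$ may depend on $N$, with $x/\sqrt N\to y$.

Let $\omega_i(s)=X_{i-1+s}-X_{i-1}$ for $0\le s\le1$, and define $\omega'_j$ similarly from $Y$. Let $F(z,\omega,\omega')$ be bounded, with $\int E_0|F|\,d^3z<\infty$, and let $\bar F(z)$ be its average over $\omega,\omega'$. We claim that, in $P_0$-probability,
$$\Sigma(F)\equiv\frac1{\sqrt N}\sum_{i\le uN,\ j\le vN}F(X_{i-1}-Y_{j-1},\omega_i,\omega'_j)\ \longrightarrow\ \ell_{u,v}(y)\int\bar F\,d^3z.\tag{9}$$

For $(i,j)\ne(1,1)$ the density of $X_{i-1}-Y_{j-1}$ is at most $C(i+j)^{-3/2}$. Consequently
$$\limsup_N E_0|\Sigma(F)|\le C\int E_0|F|\,d^3z,\qquad E_0\,g_{ij}^2\le C(i+j)^{-3/2}.\tag{10}$$

We first show that $\Sigma(F-\bar F)\to0$. By (10) we may assume that $F$ vanishes for $|z|>R$. Write
$$F-\bar F=(F-E_\omega F)+(E_\omega F-\bar F),$$
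where $E_\omega$ averages over $\omega$ alone. Given $Y$, the sums over $j$ of the first part are martingale differences in $i$. They are bounded by $Cn_i$, where $n_i=\#\{j\le vN:|X_{i-1}-Y_{j-1}|\le R\}$.

The Markov property of $Y$ and the convergence of $\sum k^{-3/2}$ give $E_0n_i^2\le CE_0n_i$. The double sum therefore has variance at most $C\sum_iE_0n_i\le C\sqrt N$, and is negligible after division by $\sqrt N$. The second part is treated in the same way with the chains interchanged.

Now take $F=\int_0^1\!\int_0^1f(z+\omega(s)-\omega'(t))\,ds\,dt$, with $f$ a Schwartz function. By (4),
$$\Sigma(F)=\int f(z)\,\ell_{\lfloor uN\rfloor/N,\lfloor vN\rfloor/N}\Big(\frac{x+z}{\sqrt N}\Big)d^3z\ \longrightarrow\ \ell_{u,v}(y)\int f .$$
Here $\bar F=f*\kappa$ with $\kappa=\int_0^1\!\int_0^1p_{s+t}\,ds\,dt$. Thus (9) holds for every function $f*\kappa$. The Fourier transform of $\kappa$ is smooth and positive, so these functions are dense in $L^1$. Equation (10) extends (9) to every $\bar F$, and the first step extends it to $F$.

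The same proof applies to pieces of duration 2, with a factor $1/4$ on the right of (9).

**5.** We now treat small frequencies. We show that for closed rings, and every bounded $Z=Z(B,B')$,
$$E\big[Ze^{\mathrm i\beta\,\mathrm{Lk}/N^{1/4}}\big]\longrightarrow E\big[Ze^{-\beta^2\sigma^2\ell(y)/2}\big].\tag{11}$$
This makes precise the picture that linking is built up at close contacts [4].

We use Jacod's stable limit theorem [9] in the following form. Work under $P_0$. Let $\mathcal F_t$ be generated by all of $B'$ and by $B$ up to time $t$, and let $E^{(i)}$ denote conditioning on $\mathcal F_{(i-1)/N}$. Suppose $\zeta_i$ is $\mathcal F_{i/N}$-measurable and $E^{(i)}\zeta_i=0$. Suppose also that for every $u$ the sums over $i\le uN$ satisfy, in probability,
$$\sum E^{(i)}\zeta_i^2\to H_u,\qquad\sum E^{(i)}\zeta_i^4\to0,\qquad N^{-1/2}\sum E^{(i)}[\zeta_i\xi_i]\to0,\tag{12}$$
with $H$ continuous. Then $E_0[Ze^{\mathrm i\beta\sum\zeta_i}]\to E_0[Ze^{-\beta^2H_u/2}]$ for all bounded $Z$. The general theorem has a further condition on martingales orthogonal to $B$. It is void here, since these are constant in time.

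Put $U_{ij}=\sum_{k\le j}g_{ik}$, $U_i=U_{i,\lfloor vN\rfloor}$ and $U_i^*=\max_{j\le vN}|U_{ij}|$. We verify (12) for $\zeta_i=N^{-1/4}U_i$. Doob's inequality and (10) give
$$\sum_iE_0(U_i^*)^2\le C\sqrt N.\tag{13}$$

Let $\Gamma$ be the largest row or column sum of the bounds (6) on the $|g_{ij}|$. We have $\sup_zE_0(1+|z-X_k|)^{-2}\le C/(1+k)$. Ordering the indices and using the Markov property, we see that the $p$th moment of $\sum_{k\le N}(1+|z-X_k|)^{-2}$ is at most $p!\,(C\ln N)^p$. The same holds for $Y$. The bonds have Gaussian tails and there are $O(N)$ rows and columns, so
$$E_0\Gamma^p=O(N^\epsilon)\quad\text{for all }p,\epsilon>0 .\tag{14}$$

Since $|U_i|\le\Gamma$, splitting according to whether $\Gamma\le N^\epsilon$ gives $\sum_iE_0U_i^4=O(N^{1/2+2\epsilon})$. This proves the second condition in (12). It also shows that $\sum(\zeta_i^2-E^{(i)}\zeta_i^2)\to0$ in mean square.

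For the first condition, write
$$\sum_iU_i^2=\sum_{i,j}g_{ij}^2+2\sum_jW_j,\qquad W_j=\sum_ig_{ij}U_{i,j-1}.$$
Given $X$, the $W_j$ are martingale differences. By the Cauchy–Schwarz inequality,
$$\sum_jW_j^2\le\Gamma\sum_{i,j}|g_{ij}|(U_i^*)^2\le\Gamma^2\sum_i(U_i^*)^2 .$$
The Burkholder–Davis–Gundy inequality, with (13) and (14), yields
$$E_0\Big|\sum_jW_j\Big|\le CE_0\Big(\sum_jW_j^2\Big)^{1/2}=O(N^{1/4+\epsilon}).$$
Applying (9) to $F=g^2$ now gives the first condition, with $H_u=\sigma^2\ell_{u,v}(y)$.

Finally, $E^{(i)}[g_{ij}\xi_i]$ obeys (6) with a larger constant, and is still centered in $\eta_j$. Its sum over $i,j$ has mean square at most $CN\,E_0\Gamma^2=o(N^{3/2})$. This is the third condition.

It remains to close the rings. Take $u=1-\epsilon$ and $v=\tau-\epsilon$. Condition $Z$ on the paths up to these times, and absorb the bounded densities (3) into it. This proves (11) with $\mathrm{Lk}$ replaced by $\sum_{i\le uN,j\le vN}g_{ij}$ and $\ell$ replaced by $\ell_{u,v}$.

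The omitted indices form four rectangles, each involving at most one half of each ring. After time reversal, which only changes signs, each lies in the first halves and has one index at most $\epsilon N+1$. By (3), orthogonality and (10), its contribution has mean square at most $C\sqrt{\epsilon N+1}$. Letting $N\to\infty$ and then $\epsilon\to0$ proves (11).

**6.** To reach all frequencies we isolate independent local moves. This is a familiar device in local limit theorems [10]. The difficulty here is that the effect of a move on one ring depends on the whole of the other ring. We therefore move both rings at once.

Group the bonds into consecutive pairs. Interchanging the two bonds between $X_{2a}$ and $X_{2a+2}$ changes $P_1$ by the boundary of a solid parallelogram $\Pi_a$. Define $\Pi'_b$ in the same way for $P_2$. Let $\mathcal G$ be the $\sigma$-field generated by the even vertices and the unordered pairs of bonds. The bonds of a Gaussian ring are exchangeable, so given $\mathcal G$ the orders within the pairs are independent fair coins.

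Call $(a,b)$ a *clasp* if $\Pi_a$ and $\Pi'_b$ have diameter at most 1 and their boundaries have linking number $\pm1$. Let $\chi_{ab}$ be the indicator of this event. The parallelograms of a clasp meet, so $|X_{2a}-Y_{2b}|\le2$.

Call two clasps $(a,b)$ and $(a',b')$ *separated* if $|X_{2a}-X_{2a'}|>3$. In that case $\Pi_a$ misses $\Pi'_{b'}$ and $\Pi_{a'}$ misses $\Pi'_b$. In particular $a\ne a'$ and $b\ne b'$. Let $K$ be the largest size of a family of pairwise separated clasps. It is $\mathcal G$-measurable.

Given $\mathcal G$, choose such a family and freeze all other coins. The linking number is bilinear in the two cycles, and disjoint parallelograms have unlinked boundaries. Hence
$$\mathrm{Lk}=m_0+\sum_{k=1}^K(\alpha_k\varepsilon_k+\alpha'_k\varepsilon'_k\pm\varepsilon_k\varepsilon'_k),$$
where $m_0,\alpha_k,\alpha_k'$ are fixed integers and $\varepsilon_k,\varepsilon'_k\in\{0,1\}$ are independent fair coins.

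For $|\lambda|\le\pi$, averaging over $\varepsilon_k$ first bounds the modulus of the characteristic function of one summand by
$$\frac12\Big|\cos\frac{\lambda\alpha_k}2\Big|+\frac12\Big|\cos\frac{\lambda(\alpha_k\pm1)}2\Big|
\le\sqrt{\frac{1+\cos(\lambda/2)}2}=\cos\frac\lambda4 .$$
Here we used $\cos^2\theta+\cos^2\theta'=1+\cos(\theta+\theta')\cos(\theta-\theta')$. The uncontrolled integers $\alpha_k$ have dropped out, and
$$\big|E[e^{\mathrm i\lambda\,\mathrm{Lk}}\mid\mathcal G]\big|\le e^{-\lambda^2K/32},\qquad|\lambda|\le\pi.\tag{15}$$

Let $\nu_a$ count the even vertices of $P_1$ within distance 7 of $X_{2a}$, and define $\nu'_b$ likewise on $P_2$. At most $\nu_a\nu'_b$ clasps, itself included, fail to be separated from a clasp $(a,b)$. Order the clasps at random, and keep each one that comes first among those not separated from it. The kept clasps are pairwise separated, and their mean number gives the Caro–Wei bound [11]
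$$K\ge\sum_{a,b}\frac{\chi_{ab}}{\nu_a\nu'_b}.\tag{16}$$

**7.** We now show that $K$ is rarely much smaller than $\sqrt N$ when $x$ is fixed. The argument uses the freedom to move the base points along the rings, in the spirit of the last-exit identities for random walks [12].

Clasps can occur only if $|x|\le2+\sqrt N(\max|B|+\max|B'|)$. Divide (16) by $K$, with $0/0=0$, and integrate over $x$:
$$\sum_{a,b}\int d^3x\,E\frac{\chi_{ab}}{\nu_a\nu'_bK}\le\int d^3x\,P(K>0)\le CN^{3/2}.$$
Choosing $X_{2a}$ and $Y_{2b}$ as new base points preserves the measure $d^3x\,dP$. The $N_1N_2/4$ terms on the left are therefore equal.

Let $P^*$ be the probability measure proportional to $\chi_{00}\,d^3x\,dP$. The set of $(x,\xi_1,\xi_2,\eta_1,\eta_2)$ forming a clasp is bounded and has nonempty interior. The normalizing constant therefore tends to its value $c_0\in(0,\infty)$ for open chains, and
$$E^*(\nu_0\nu'_0K)^{-1}\le CN^{-1/2}.$$

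All moments of $\nu_0$ and $\nu'_0$ are bounded uniformly in $N$. For open chains this follows from the Markov property and $\sum k^{-3/2}<\infty$. It passes to each half of a ring by (3), and then to $P^*$, under which $|x|\le2$. Hölder's inequality gives
$$E^*K^{-9/10}\le\big[E^*(\nu_0\nu_0'K)^{-1}\big]^{9/10}\big[E^*(\nu_0\nu'_0)^9\big]^{1/10}\le CN^{-9/20}.\tag{17}$$

We transfer this to a prescribed $x$. Define $K^\circ$ like $K$, using only the arcs $X_8,\dots,X_{N_1-8}$ and $Y_8,\dots,Y_{N_2-8}$. Sixteen parallelograms have been dropped, so $K^\circ\le K\le K^\circ+16$.

Under $P^*$, condition on the base point $Y_0=x'$ and on the first two bonds of each ring. The resulting points $x'$, $w=X_2$ and $w'=Y_2$ lie within distance 3 of the origin. The density of the two arcs under $P$, divided by this conditional density, is
$$\psi=\frac{p_8(X_8)}{p_6(X_8-w)}\,\frac{p_8(Y_8-x)}{p_6(Y_8-w')}\,\frac{p_8(Y_{N_2-8}-x)}{p_8(Y_{N_2-8}-x')}\,\frac{p_{N_1-2}(w)\,p_{N_2-2}(w'-x')}{p_{N_1}(0)\,p_{N_2}(0)} .$$
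With constants depending on $x$,
$$\psi\le C\exp\Big[\frac{|X_8|^2+|Y_8|^2}{48}+C\big(|X_8|+|Y_8|+|Y_{N_2-8}|\big)\Big].$$
Under $P$ the rings are independent, and these vertices have variance at most 8 per component. Since $1/24<1/16$, we get $E\psi^2\le C$, uniformly in $x',w,w'$.

For $Z=(1+K^\circ)^{-3/5}$, Hölder's inequality reads
$$(EZ)^{3/2}\le E[Z^{3/2}/\psi]\,(E\psi^2)^{1/2}.$$
The first factor on the right is the conditional $P^*$-expectation of $Z^{3/2}$. Averaging over the conditioning and using (17), we obtain
$$E(1+K)^{-3/5}\le CN^{-3/10}.\tag{18}$$

For $|\lambda|\le\pi$ we have $e^{-\lambda^2K/32}\le C[\lambda^2(1+K)]^{-3/5}$. Hence, for fixed $x\neq0$ and any $\mathcal G$-measurable $Z$ with $|Z|\le1$,
$$\big|E[Ze^{\mathrm i\beta\,\mathrm{Lk}/N^{1/4}}]\big|\le C\min(1,|\beta|^{-6/5}),\qquad|\beta|\le\pi N^{1/4}.\tag{19}$$
The right side is integrable and independent of $N$.

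**8.** Now let the separation be comparable to the coil size, $x=\sqrt N\,y$ with $y\ne0$. We need two facts:
$$\lim_{\delta\to0}\limsup_{N\to\infty}P\big(\ell(y)>0,\ K<\delta\sqrt N\big)=0,\tag{20}$$
$$\{\ell(y)=0\}=\mathcal D_y\quad\text{almost surely}.\tag{21}$$

To prove (20), keep only the arcs up to times $uN$ and $vN$, with $u<1$ and $v<\tau$, and count $\nu,\nu'$ within these arcs. Put $S=\sum\chi_{ab}$ and $T=\sum\chi_{ab}\nu_a\nu'_b$. The argument for (16), with the Cauchy–Schwarz inequality, gives $K\ge S^2/T$.

For open chains, Sec. 4 gives $S/\sqrt N\to c_0\ell_{u,v}(y)/4$ in probability. Independence of increments gives
$$E_0T\le C\sum_{a,a',b,b'}\big[(1+|a-a'|)(1+|b-b'|)(1+a\wedge a'+b\wedge b')\big]^{-3/2}\le C\sqrt N .$$
Both statements pass to rings by (3). By Markov's inequality,
$$\limsup_NP\big(\ell_{u,v}(y)>\epsilon,\ K<\delta\sqrt N\big)\le C_{u,v}\,\delta/\epsilon^2 .$$
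Let $\delta\to0$, then $\epsilon\to0$, then $(u,v)\to(1,\tau)$. This proves (20).

Statement (21) is a support property familiar for Brownian motions, and we include a proof for bridges. On $\mathcal D_y$ the occupation density vanishes near $y$. For the converse, let $\mathcal H_k$ be generated by the values of $B,B'$ at the points dividing their time intervals into $2^k$ equal parts. Given $\mathcal H_k$, the pieces are independent bridges.

Suppose a piece of $B$ and a piece of $y+B'$ have all four endpoints within $2^{-k/2}R$ of one point. Rescale them to durations $1$ and $\tau$. The intersection local time of their first halves has mean at least $c(R)>0$, since this mean is an integral of Gaussian densities. Its second moment is at most $C(R)$, since the halves have bounded density with respect to Brownian motion. Thus $P(\ell(y)>0\mid\mathcal H_k)\ge c(R)^2/C(R)$.

By Lévy's zero–one law, this conditional probability tends to the indicator of $\{\ell(y)>0\}$. It therefore suffices to show that, when the loops meet, the situation just described occurs for infinitely many $k$ with some finite $R$.

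Take nested dyadic intervals $I_k$ of length $2^{-k}$, and let $d_k$ be $2^{k/2}$ times the increment of $B$ over $I_k$. The midpoint construction gives $d_0=0$ and $d_k=(d_{k-1}+Z_k)/\sqrt2$, with independent standard Gaussian vectors $Z_k$. So $\sum_{k\le n}|d_k|\le3\sum_{k\le n}|Z_k|$, which exceeds $Cn$ with probability at most $4^{-n}$ if $C$ is large. There are $2^n$ choices of $I_n$. By the Borel–Cantelli lemma, almost surely $\sum_{k\le n}|d_k|=O(n)$ simultaneously for all nested sequences.

If the $I_k$ shrink to $s$, the values of $B$ at both ends of $I_k$ lie within $2^{-k/2}R_k$ of $B_s$, where $R_k=\sum_{j\ge0}2^{-j/2}|d_{k+j}|$. The preceding bound gives $\sum_{k\le n}R_k=O(n)$. The same holds for the corresponding $R'_k$ of $B'$ at any time $t$. Choosing $s,t$ with $B_s=y+B'_t$, we find $\liminf_k(R_k+R'_k)<\infty$. This proves (21).

**9.** We can now assemble the distribution. Let $\varphi_h(r)=(2\pi h)^{-1/2}e^{-r^2/2h}$.

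First keep $x\ne0$ fixed. Equations (11) and (19) give $Ee^{-\beta^2\sigma^2\ell(0)/2}\le C|\beta|^{-6/5}$. Integrating over $\beta$ shows that $\ell(0)>0$ almost surely and $E\,\ell(0)^{-1/2}<\infty$.

Let $\Phi$ be a bounded function of a pair of curves, Lipschitz in the uniform norm. Let $\Phi_N$ be its value on the polygons, rescaled by $N^{-1/2}$ in space and $N^{-1}$ in time. Let $\tilde\Phi_N$ be its value on the rescaled polygons through the even vertices. Then $\tilde\Phi_N$ is $\mathcal G$-measurable and tends to $\Phi(B,B')$ almost surely. Bounding the longest bond gives $E|\Phi_N-\tilde\Phi_N|=O(\sqrt{\ln N/N})=o(N^{-1/4})$.

Fourier inversion reads
$$N^{1/4}E[\tilde\Phi_N;\mathrm{Lk}=m]=\int_{-\pi N^{1/4}}^{\pi N^{1/4}}\frac{d\beta}{2\pi}\,e^{-\mathrm i\beta m/N^{1/4}}E\big[\tilde\Phi_Ne^{\mathrm i\beta\,\mathrm{Lk}/N^{1/4}}\big].$$
By (11) and (19), the last expectation, extended by zero, converges in $L^1(d\beta)$. This proves our first result.

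*For every fixed $x\ne0$ and every bounded Lipschitz $\Phi$,*
$$\sup_{m\in\mathbb Z}\Big|N^{1/4}E[\Phi_N;\mathrm{Lk}=m]-E\big[\Phi(B,B')\,\varphi_{\sigma^2\ell(0)}(m/N^{1/4})\big]\Big|\longrightarrow0 .\tag{22}$$

The choice $\Phi=1$ gives $G_m(x)$ uniformly in $m$. For each fixed $m$, including $m=0$,
$$G_m(x)\sim\frac{E\,\ell(0)^{-1/2}}{\sqrt{2\pi}\,\sigma}\;N^{-1/4}.\tag{23}$$
Moreover, rings conditioned on any fixed linking number converge in law to Brownian loops reweighted by $\ell(0)^{-1/2}$.

Next take $x=\sqrt N\,y$ with $y\neq0$. Define
$$f_y(r)=E\big[\varphi_{\sigma^2\ell(y)}(r);\ \ell(y)>0\big],\qquad
h_{N,m}(y)=\int_{(m-1/2)/N^{1/4}}^{(m+1/2)/N^{1/4}}f_y(r)\,dr .$$
The rescaled polygons converge uniformly to $B$ and $y+B'$. On $\mathcal D_y$ we therefore have $\mathrm{Lk}=\Lambda(y)$ and $K=0$ for all large $N$. This part of the distribution converges to $(q_m(y))_m$ in total variation.

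By (21), the complementary event is $\{\ell(y)>0\}$. Let $f_N(r)=N^{1/4}P(\mathrm{Lk}=m,\ \ell(y)>0)$, where $m$ is the integer nearest to $rN^{1/4}$. By (11), $f_N\,dr$ converges weakly to $f_y\,dr$.

Define $f_N^\delta$ in the same way from the event $\{K\ge\delta\sqrt N\}$. By (20), and because $K$ eventually vanishes on $\mathcal D_y$,
$$\limsup_N\|f_N-f_N^\delta\|_1\le\epsilon(\delta),\qquad\epsilon(\delta)\to0\ \text{ as }\delta\to0 .$$
The measures $f_N^\delta\,dr$ are tight by (11), so every subsequence has a weakly convergent further subsequence. By (15), the Fourier transforms of the underlying lattice measures are bounded by $e^{-\delta\beta^2/32}$ for $|\beta|\le\pi N^{1/4}$.

Inversion then shows that the weak limit has a density $f^\delta$ and that $f_N^\delta\to f^\delta$ pointwise. The total masses converge, so Scheffé's lemma gives convergence in $L^1$. Total variation is lower semicontinuous under weak limits, so $\|f^\delta-f_y\|_1\le\epsilon(\delta)$. Hence $\limsup_N\|f_N-f_y\|_1\le2\epsilon(\delta)$ for every $\delta$. This proves our second result.

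*For every $y\ne0$,*
$$\sum_{m\in\mathbb Z}\Big|G_m(\sqrt N\,y)-q_m(y)-h_{N,m}(y)\Big|\longrightarrow0 .\tag{24}$$
*The integral of the left side over $y\in\mathbb R^3$ also tends to zero.*

The last assertion follows by dominated convergence. Loops in disjoint balls are unlinked, so the sum is at most $2P(\max|B|+\max|B'|\ge|y|)$.

For fixed $m$ we have $h_{N,m}(y)\to0$, and therefore
$$G_m(\sqrt N\,y)\to q_m(y)>0 .\tag{25}$$
Since $P(\mathrm{Lk}=m,\ \ell(y)>0)\to0$, rings conditioned on $\mathrm{Lk}=m$ now converge to Brownian loops conditioned to be disjoint with $\Lambda(y)=m$. The topological constraint alone produces complete mutual avoidance.

To apply this to a solution, surround $P_1$ by independent rings of $N_2$ bonds, closed at random, whose base points have number density $\rho$. Put
$$Q_m=\int q_m(y)\,d^3y\quad(m\ne0),\qquad\Omega=E\,\mathrm{Vol}\{B_s-B'_t:\ s\le1,\ t\le\tau\}.$$
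These numbers are positive and finite, and depend only on $\tau$. The mean number of rings having linking number $m\ne0$ with $P_1$ is
$$\rho\int G_m(x)\,d^3x\sim\rho\,Q_mN^{3/2}.\tag{26}$$

For rings constrained to have $m=0$, the second virial coefficient is $A_2=\frac12\int[1-G_0(x)]\,d^3x$. Since $\Omega=\int P(\mathcal D_y^c)\,d^3y$, Eq. (25) and the same domination give
$$A_2\sim\frac12\Big(\Omega+\sum_{m\ne0}Q_m\Big)N^{3/2},\tag{27}$$
with a convergent sum. The term $\Omega$ is the excluded volume of two loops that may not touch. The remaining terms come from loops that are linked without touching.

**10.** In conclusion, Eqs. (22) and (24) give the long-chain distribution sought in Ref. [1], both for fixed base points and for free rings. Equation (8) agrees with the leading behavior $\langle m^2\rangle\propto N_1N_2/V$ found there. Because $\int\ell(y)\,d^3y=\tau$, the broad part $h_{N,m}$ alone accounts for this leading term. The leading term of the second moment thus carries no information on the $q_m$, which govern every fixed linking number of free rings.

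This also shows where the Gaussian approximation of Refs. [4,5] fails. At separation $\sqrt N\,y$ the variance diverges, so a Gaussian of that variance gives each fixed $m$ a vanishing probability. The true limit (25) is positive.

Our proofs concern Gaussian rings of comparable lengths without excluded volume, and they give no rate of convergence. The constant $\sigma$ is explicit. The quantities $q_m$, $\Omega$ and $E\,\ell(0)^{-1/2}$ are averages over Brownian loops which we have not evaluated in closed form.
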